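\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dt}{\Delta t}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Optimal rate for fractal conservation laws]{The optimal rate of monotone methods\\ for convex fractal conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the implicit-explicit and the fully explicit piecewise constant discontinuous Galerkin methods for fractal conservation laws of order $\lambda\in(0,1)$. For uniformly convex $C^2$ fluxes, integrable data of bounded variation, and any monotone numerical flux, we prove convergence in $L^\infty(0,T;L^1)$ with rate $1/(2-\lambda)$. This rate exceeds Kuznetsov's rate $1/2$ for every $\lambda$, and we show that it is optimal. We also show that it fails for some smooth nonconvex fluxes. For arbitrary Lipschitz fluxes, we prove that the explicit method has rate $1/2$ for all $\lambda\in(0,1)$.
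\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the numerical approximation of the fractal conservation law
\begin{equation}\label{eq}
\left\{
\begin{array}{ll}
\partial_{t}u+\partial_{x}f(u)=g[u]&\text{in }\R\times(0,\infty),\\
u(\cdot,0)=u_{0}&\text{in }\R.
\end{array}
\right.
\end{equation}
Here $f$ is Lipschitz continuous, $u_0\in L^1(\R)\cap BV(\R)$, and $g=-(-\partial_x^2)^{\lambda/2}$ with $\lambda\in(0,1)$. The operator $g$ has the symbol $-|\xi|^\lambda$ and the representation
\[
g[\varphi](x)=c_{\lambda}\int_{\R}\frac{\varphi(x+z)-\varphi(x)}{|z|^{1+\lambda}}\,dz,\qquad c_\lambda>0.
\]
In this range of $\lambda$ the diffusion does not prevent shocks \cite{ADV}, and the problem is well-posed in Alibaud's class of entropy solutions \cite{Alibaud}.

Droniou \cite{Droniou} proved that a class of difference methods for \eqref{eq} converges to the entropy solution. Rates were obtained by Cifani, Jakobsen, and Karlsen \cite{CJK} for the discontinuous Galerkin (DG) method with piecewise constant elements. They proved the $L^1$ rate $1/2$ for an implicit-explicit time discretization, and the rate $\min\{1/2,1-\lambda\}$, which they suspected to be suboptimal, for a fully explicit one. Cifani and Jakobsen \cite{CJ} extended the theory to degenerate diffusions, several dimensions, and all $\lambda\in(0,2)$. For $\lambda<1$ their rates are $1/2$ for implicit methods and $\min\{1/2,(2-\lambda)/(2+\lambda)\}$ for explicit ones. Higher rates are known for smooth solutions, see Leotta and Giesselmann \cite{LG}. For a recent finite element method which preserves the maximum principle, see \cite{BGN}.

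The rates for $BV$ data quoted above rest on the argument of Kuznetsov \cite{Kuznetsov}, and we know of no such rate for \eqref{eq} above $1/2$. For pure conservation laws the rate $1/2$ cannot be improved, neither for linear fluxes (Tang and Teng \cite{TT}) nor for convex ones (\c{S}abac \cite{Sabac}).

In this paper we show that the fractional diffusion raises the rate. If $f$ is affine, or $C^2$ and uniformly convex or concave, then both methods of \cite{CJK} converge with rate
\[
\frac1{2-\lambda},
\]
for every monotone numerical flux and under the CFL conditions of \cite{CJK} (Theorem \ref{th:main}). The exponent has a simple meaning. On a mesh of size $h$, the numerical viscosity $h\xi^2$ dominates the diffusion $|\xi|^\lambda$ only at wavelengths below $h^{1/(2-\lambda)}$. The proof has two main ingredients. First, every monotone method satisfies Ole\u{\i}nik's inequality up to a small defect, and this gives first order accuracy in a weak norm. Second, the term which is usually discarded in Kato's inequality for $g$ turns weak estimates into $L^1$ estimates, even in the presence of shocks.

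We also examine the limits of this result. The rate $1/(2-\lambda)$ is optimal in $L^\infty(0,T;L^1)$, for instance for the fractional Burgers' equation (Theorem \ref{th:sharp}). It is false without the convexity assumption, even for $f\in C^\infty$ (Theorem \ref{th:nonconvex}). For general Lipschitz fluxes, we prove that the explicit method has rate $1/2$ for all $\lambda\in(0,1)$ (Theorem \ref{th:half}).

\section{The numerical methods}
Let $h=\Delta x\in(0,1]$, $x_i=ih$, $t_n=n\dt$, and $\nu=\dt/h$. We identify a sequence of cell values $U_i$ with the step function equal to $U_i$ on $[x_i,x_{i+1})$. We write $\Pi$ for the cell average, $\mathcal I_h$ for piecewise linear interpolation at the points $x_i$, and $\|\cdot\|_p$ for the norm of $L^p(\R)$. We normalize $f(0)=0$.

The numerical flux $F(a,b)$ satisfies $F(a,a)=f(a)$, is non-decreasing in $a$ and non-increasing in $b$, and has Lipschitz constants $F_1$ and $F_2$ in $a$ and $b$ on $\R^2$. We take $\Lambda:=F_1+F_2>0$, and put
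\[
(\cH_\nu U)_i=U_i-\nu\big(F(U_i,U_{i+1})-F(U_{i-1},U_i)\big),\qquad g_hU=\Pi g[U].
\]
Integrating the kernel of $g$ over two cells shows that
\begin{equation}\label{gh}
(g_hU)_i=g[\mathcal I_hU](x_i)=d_\lambda h^{-\lambda}(\pi*U-U)_i,
\end{equation}
where $d_\lambda>0$ and $\pi$ is a symmetric probability on $\Z$, cf.~\cite[Section 4]{CJK}. Starting from $U^0=\Pi u_0$, the implicit-explicit and the fully explicit methods are
\begin{align}
U^{n+1}&=\cH_\nu U^n+\dt\,g_hU^{n+1},&&\Lambda\nu\le1,\label{imex}\\
U^{n+1}&=\cH_\nu U^n+\dt\,g_hU^{n},&&\Lambda\nu+\gamma\le1,\label{expl}
\end{align}
where $\gamma=d_\lambda\dt\,h^{-\lambda}$. The CFL conditions on the right are in force throughout. The two methods can be rewritten, respectively, as
\begin{equation}\label{convex}
U^{n+1}=\pi'*\cH_\nu U^n\qquad\text{and}\qquad U^{n+1}=(1-\gamma)\cH_{\nu/(1-\gamma)}U^n+\gamma\,\pi*U^n,
\end{equation}
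where $\pi'=\sum_{k\ge0}\gamma^k(1+\gamma)^{-k-1}\pi^{*k}$ is a probability. We let $\tilde u(t)$ be the piecewise linear interpolation in time of the $U^n$. It is within $O(h)$ in $L^1$ of the piecewise constant interpolation used in \cite{CJK}.

Fix $M\ge\|u_0\|_1+|u_0|_{BV}$ and a compact interval $J\ni0$ which contains the values of $u_0$. We recall the following facts from \cite{Alibaud} and \cite[Section 4 and appendices]{CJK}. The entropy solution $u(t)=S_tu_0$ satisfies
\begin{equation}\label{entropy}
\partial_t|u-k|+\partial_xq(u,k)\le\sgn(u-k)\,g[u]\qquad\text{for all }k\in\R
\end{equation}
in the sense of distributions, where $q(u,k)=\sgn(u-k)(f(u)-f(k))$. The semigroup $S_t$ is contractive in $L^1$, keeps the values in $J$, and increases neither the $L^1$ norm nor the total variation. By \eqref{convex} and the monotonicity of $\cH_\nu$, the same is true for one step of either method. Moreover,
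\[
\|g[v]\|_1\le C\|v\|_1^{1-\lambda}|v|_{BV}^\lambda,
\]
so $u$ and $\tilde u$ are Lipschitz continuous in time with values in $L^1$, with a constant depending only on $\lambda$, $\Lambda$, and $M$.

We often work with the primitive $\partial^{-1}v(x)=\int_{-\infty}^xv$. The function $W=\partial^{-1}u$ is bounded and Lipschitz continuous, and $W_t+f(u)=g[W]$ a.e. The values $V^n_i=\partial^{-1}U^n(x_i)$ satisfy
\begin{equation}\label{HJ}
\frac{V_i^{n+1}-V_i^n}{\dt}+F\Big(\frac{V^n_i-V^n_{i-1}}h,\frac{V^n_{i+1}-V^n_i}h\Big)-(g_hV^{n^*})_i=0,
\end{equation}
where $n^*=n+1$ for \eqref{imex} and $n^*=n$ for \eqref{expl}.

\section{Convergence for Lipschitz fluxes}
Let $\omega_\eta$ be a standard even mollifier of width $\eta$. For $u,v,e\in L^1\cap BV$, define
\begin{align*}
D(v,u)&=\iint|v(x)-u(y)|\,\omega_\eta(x-y)\,dxdy,\\
B(v,u)&=\iint q(v(x),u(y))\,\omega_\eta'(x-y)+\sgn(v(x)-u(y))\,g[v](x)\,\omega_\eta(x-y)\,dxdy,
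\end{align*}
and $\cK(e)=-\int\sgn(e)g[e]\,dx$. By the symmetry of the kernel,
\begin{equation}\label{kato}
\cK(e)=c_\lambda\iint\frac{|e(x)|-\sgn(e(y))\,e(x)}{|x-y|^{1+\lambda}}\,dxdy,
\end{equation}
and the integrand is nonnegative. Let $v(t)$ and $u(s)$ be entropy solutions, and let $\bar u,\bar v\in L^1\cap BV$. Testing \eqref{entropy} with $\omega_\eta(x-y)$, with $k=\bar u(y)$ and $k=\bar v(x)$ respectively, we get
\begin{align}
\frac d{dt}D(v(t),\bar u)&\le B(v(t),\bar u),\label{D1}\\
\frac d{ds}D(\bar v,u(s))&\le-B(\bar v,u(s))-\int\omega_\eta(z)\,\cK\big(\bar v-u(\cdot-z,s)\big)\,dz.\label{D2}
\end{align}

\begin{theorem}\label{th:half}
For both methods there is a constant $C=C(\lambda,\Lambda,M)$ such that
\[
\|U^n-S_{t_n-t_m}U^m\|_1\le C\sqrt{h(t_n-t_m)}\qquad\text{for all }0\le m\le n.
\]
In particular, $\|u(T)-\tilde u(T)\|_1\le C(h+\sqrt{hT})$ for all $T\ge0$.
\end{theorem}

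For \eqref{imex} this is the rate of \cite{CJK}. We give a proof because we need the dependence on time. For \eqref{expl} the theorem removes the term $h^{1-\lambda}$ from the estimate of \cite{CJK}.

\begin{proof}
We may take $m=0$. Put $u(s)=S_sU^0$.

\emph{The implicit-explicit method.} Let
\[
Q_i=F(U^n_i\vee k,U^n_{i+1}\vee k)-F(U^n_i\wedge k,U^n_{i+1}\wedge k).
\]
Since $\cH_\nu$ is monotone,
\[
|U_i^{n+1}-k|\le|U_i^n-k|-\nu(Q_i-Q_{i-1})+\dt\,\sgn(U^{n+1}_i-k)(g_hU^{n+1})_i.
\]
We take $k=u(y,s)$ and integrate against $\omega_\eta(x-y)$. The flux term becomes $\dt$ times the mean over $\sigma\in(0,h)$ of $\iint Q(x-\sigma)\omega'_\eta(x-y)\,dxdy$. Here $\sup_k|Q(\cdot-\sigma)-q(U^{n+1},k)|$ has $L^1$ norm at most $Ch$. In the nonlocal term we move $\Pi$ onto the mollifier, and use $\int|\Pi_x\omega_\eta(x-y)-\omega_\eta(x-y)|\,dy\le Ch/\eta$. With $D_n=D(U^n,u(s))$ and $B_n=B(U^n,u(s))$, the result is
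\begin{equation}\label{D3}
D_{n+1}-D_n\le\dt\,(B_{n+1}+Ch/\eta).
\end{equation}
An integration by parts in $x$ shows that $|B_n|\le\Lambda M+\|g[U^n]\|_1\le C$.

We now average with the Poisson weights $p_j(s)=e^{-s/\dt}(s/\dt)^j/j!$, $p_{-1}=0$. They satisfy
\[
\dt\,p_j'=p_{j-1}-p_j=p_j\,\frac{t_j-s}s,\qquad\sum_jp_j(s)|t_j-s|\le\sqrt{s\dt}.
\]
By \eqref{D2} and \eqref{D3}, the function $\Phi(s)=\sum_jp_jD_j$ satisfies
\[
\Phi'\le\sum_jp_j(B_{j+1}-B_j)+\frac{Ch}\eta=\sum_j(p_{j-1}-p_j)B_j+\frac{Ch}\eta\le C\sqrt{\frac{\dt}s}+\frac{Ch}\eta.
\]
Moreover, $\Phi(0)\le M\eta$ and $\|U^n-u(t_n)\|_1\le\Phi(t_n)+C(\eta+\sqrt{t_n\dt})$. Since $\dt\le h/\Lambda$, the choice $\eta=\sqrt{ht_n}$ gives the estimate.

\emph{The fully explicit method.} Let $\mathcal T$ be one step of \eqref{expl}, and let $v$ solve $v'=(\mathcal Tv-v)/\dt$ with $v(0)=U^0$. This is the semidiscrete method. Its right-hand side does not depend on $\dt$ and is Lipschitz continuous on $\ell^1$. Hence $v$ is the limit of \eqref{imex} as the time step tends to zero with $h$ fixed, and $\|v(t)-u(t)\|_1\le C\sqrt{ht}$. The lemma of Miyadera and Oharu \cite{MO}, valid for every nonexpansive map $\mathcal T$ of a Banach space, states that
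\[
\|v(t_n)-\mathcal T^nU^0\|_1\le\sqrt n\,\|\mathcal TU^0-U^0\|_1.
\]
The right-hand side is at most $C\sqrt n\,\dt\le C\sqrt{ht_n}$.
\end{proof}

\section{Convergence for convex fluxes}
We prepare the main theorem with three lemmas. The first one holds for every Lipschitz flux. It says that two solutions which stay close in a weak sense become close in $L^1$.

\begin{lemma}\label{lem:smooth}
Let $u,v$ be entropy solutions with data in $L^1\cap BV$. Assume that for each $t\in[0,s]$ we can write $v(t)-u(t)=E_x+z$ with $\|E\|_1\le\alpha$ and $\|z\|_1\le\beta$. Then
\[
\|v(s)-u(s)\|_1\le\beta+C_\lambda\,\alpha s^{-1/\lambda}.
\]
\end{lemma}

The use of a strict $L^1$-contraction goes back to Osher and Ralston \cite{OR}. The dissipation produced by $g$ is studied in \cite{AAO}.

\begin{proof}
Partition $\R$ into intervals $X$ of length $r$, and keep in \eqref{kato} only the pairs $x,y$ which lie in the same interval. This gives
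\[
\cK(e)\ge c_\lambda r^{-\lambda}\sum_X\Big(\int_X|e|-\Big|\int_Xe\Big|\Big).
\]
Averaging over the translates of the partition, we find
\begin{equation}\label{coercive}
\cK(e)\ge c_\lambda r^{-\lambda}\big(\|e\|_1-\|e_r\|_1\big),\qquad e_r(x):=\frac1r\int_x^{x+r}e.
\end{equation}
By \eqref{D1}, \eqref{D2}, and \eqref{coercive}, the derivative $(\partial_t+\partial_{t'})D(v(t),u(t'))$ is bounded above a.e.~by a continuous function of $(t,t')$. Since $D$ is Lipschitz continuous in $(t,t')$, we can integrate this bound along the diagonal. We then let $\eta\to0$. For $e=v(t)-u(t)$ we have $\|e_r\|_1\le2\alpha/r+\beta$. Hence the non-increasing Lipschitz function $y(t)=\|v(t)-u(t)\|_1-\beta$ satisfies
\[
y'\le-c_\lambda r^{-\lambda}(y-2\alpha/r)\qquad\text{for all }r>0
\]
at each point of differentiability. If $y(s)>0$, we choose $r=4\alpha/y(t)$ and integrate $y'\le-\frac12c_\lambda(4\alpha)^{-\lambda}y^{1+\lambda}$.
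\end{proof}

In the next two lemmas we assume that $f$ is $C^2$ near $J$ and that $f''>0$ on $J$. For the rest of this section, constants depend only on $\lambda$, $f$, $F_1$, $F_2$, $J$, and $M$.

\begin{lemma}\label{lem:oleinik}
\emph{i)} Let $h\le s\le t_n$. There is a function $w\in L^1\cap BV$ with values in $J$ such that $w_x\le C/s$ and
\[
\|\partial^{-1}(w-U^n)\|_1\le Chs,\qquad\|w-U^n\|_2^2\le Ch,\qquad\|w-U^n\|_1\le C\sqrt{hs}.
\]
\emph{ii)} If $w\in L^1\cap BV$ has values in $J$ and $w_x\le\kappa$ for some $\kappa>0$, then $(S_tw)_x\le\kappa$ for all $t\ge0$.
\end{lemma}

The proof is given in Appendix \ref{app:oleinik}. Exact one-sided Lipschitz estimates are known for particular numerical fluxes, see \cite{NT,RSS}. The approximate version above needs nothing but monotonicity. It suffices for the following estimate, whose proof adapts the Lip$'$ theory of Nessyahu and Tadmor \cite{NT} and the $L^1$ theory of Lin and Tadmor \cite{LT}.

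\begin{lemma}\label{lem:weak}
Let $h\le s\le t_m$, let $w$ be the function which Lemma \ref{lem:oleinik} associates with $U^m$ and $s$, and let $v(t)=S_{t-t_m}w$. For each $t\in[t_m,t_m+s]$,
\[
\tilde u(t)-v(t)=E_x+z,\qquad\text{where}\quad\|E\|_1\le Ch(s+s^{1/\lambda}),\quad\|z\|_1\le Ch.
\]
\end{lemma}

\begin{proof}
Let $V=\partial^{-1}\tilde u$ and $t\in(t_n,t_{n+1})$. By \eqref{gh} and \eqref{HJ}, $V_t$ is the piecewise linear interpolant of the values $-F(U^n_{i-1},U^n_i)+g[\partial^{-1}U^{n^*}](x_i)$. The interpolant of the numerical fluxes is within $Ch$ of $f(\tilde u(t))$ in $L^1$. The interpolation error of the second term is at most $h\|g[U^{n^*}]\|_1$ in $L^1$. With $d=U^{n^*}-\tilde u(t)$, we therefore have
\[
V_t+f(\tilde u)-g[V]=R_0+g[\partial^{-1}d],\qquad\|R_0\|_1+\|d\|_1\le Ch.
\]
The last term need not be integrable, so we split $g=g^<+g^>$ into jumps shorter and longer than $s^{1/\lambda}$. Then
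\[
\|g^<[\partial^{-1}d]\|_1\le Chs^{1/\lambda-1},\qquad\|g^>[d]\|_1\le Ch/s.
\]
Let $z$ solve $z_t-g[z]=g^>[d]$ with $z(t_m)=0$. By Duhamel's formula, $z(t)\in BV$ and $\|z(t)\|_1\le Ch$ on $[t_m,t_m+s]$. The bounded Lipschitz function $E=\partial^{-1}(\tilde u-v-z)$ satisfies
\[
E_t-g[E]=f(v)-f(\tilde u)+R,\qquad\|R\|_1\le Ch(1+s^{1/\lambda-1}).
\]

Let $\bar w$ be the function which Lemma \ref{lem:oleinik} associates with $U^n$ and $s$. Then $\|\tilde u(t)-\bar w\|_2^2\le Ch$. Convexity and Taylor's formula give
\[
f'(v)(\tilde u-v)\le f(\tilde u)-f(v)\le f'(\bar w)(\tilde u-v)+C(\tilde u-\bar w)^2.
\]
We use the first inequality where $E>0$ and the second where $E<0$. Since $\tilde u-v=E_x+z$ and $\mathbf 1_{\{\pm E>0\}}g[\pm E]\le g[E^\pm]$, the positive and negative parts of $E$ satisfy
\begin{equation}\label{Epm}
E^\pm_t+b^\pm E^\pm_x-g[E^\pm]\le R^\pm\quad\text{a.e.},\qquad\|R^\pm\|_1\le Ch(1+s^{1/\lambda-1}).
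\end{equation}
Here $b^+=f'(v)$ and $b^-=f'(\bar w)$ are bounded, and $b^\pm_x\le C/s$ by Lemma \ref{lem:oleinik}.

For $L\ge1$, the weight $\chi(x)=(1+x^2/L^2)^{-(1+\lambda)/2}$ satisfies $|\chi'|+|g[\chi]|\le CL^{-\lambda}\chi$. Testing \eqref{Epm} with it gives
\[
\frac d{dt}\int|E|\chi\le C\big(s^{-1}+L^{-\lambda}\big)\int|E|\chi+Ch(1+s^{1/\lambda-1}).
\]
Since $\|E(t_m)\|_1\le Chs$, we conclude by Gronwall's inequality and the limit $L\to\infty$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $\lambda\in(0,1)$ and $u_0\in L^1(\R)\cap BV(\R)$. Assume that $f$ is affine on $J$, or that $f$ is $C^2$ near $J$ and $f''$ does not vanish on $J$. Let $\tilde u$ be given by \eqref{imex} or \eqref{expl}. There is a constant $C$, independent of $h$, $\dt$, and $T$, such that
\[
\|u(T)-\tilde u(T)\|_{L^1(\R)}\le C\Big(h^{\frac1{2-\lambda}}+h\log(1+T)\Big)\qquad\text{for all }T\ge0.
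\]
\end{theorem}

Thus the error is $O(h^{1/(2-\lambda)})$ uniformly on bounded time intervals. Kuznetsov's estimate is used only in two short time layers, one at each end of $[0,T]$.

\begin{proof}
The substitution $u\to-u$ exchanges convex and concave fluxes. If $f$ is affine, Lemma \ref{lem:weak} holds with $w=U^m$ and $\bar w=U^n$, because $b^\pm$ are then constant. The argument below therefore covers all cases.

Let $\tau=h^{\lambda/(2-\lambda)}$, and note that
\begin{equation}\label{tau}
\sqrt{h\tau}=h\tau^{1-1/\lambda}=h^{1/(2-\lambda)}.
\end{equation}
The error never exceeds $2M$, so we may assume that $h$ is small enough to have $h,\dt\le\tau/4$. We may also assume that $T$ is a grid time and, by Theorem \ref{th:half}, that $T\ge4\tau$.

Choose a grid time $T_0\in[\tau,2\tau]$. Given $T_j$, put $s_j=\min\{T_j,T-T_j\}$ and choose a grid time $T_{j+1}\in[T_j+s_j/4,T_j+s_j/2]$. Stop at the first $N$ with $T-T_N\le\tau$. Then $s_j\ge\tau$ and $s_{j+1}\ge s_j/2$ for $j<N$. Moreover, each interval $[2^k\tau,2^{k+1}\tau)$ contains $s_j$ for at most ten values of $j$.

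Let $w_j$ be the function which Lemma \ref{lem:oleinik} associates with $\tilde u(T_j)$ and $s_j$, and put $v_j(t)=S_{t-T_j}w_j$. Since $T_0\le2\tau$ and $T-T_N\le\tau$, Theorem \ref{th:half}, Lemma \ref{lem:oleinik}, and the $L^1$-contraction give
\begin{equation}\label{ends}
\|u(T)-v_0(T)\|_1+\|v_N(T)-\tilde u(T)\|_1\le C\sqrt{h\tau}.
\end{equation}
For $j<N$, the interval $[T_{j+1},T_{j+1}+s_j/2]$ is contained in $[T_j,T_j+s_j]$, in $[T_{j+1},T_{j+1}+s_{j+1}]$, and in $[0,T]$. On this interval, Lemma \ref{lem:weak} applies to both $\tilde u-v_j$ and $\tilde u-v_{j+1}$. Hence the two entropy solutions $v_j$ and $v_{j+1}$ satisfy the hypothesis of Lemma \ref{lem:smooth} there, with $\alpha=Ch(s_j+s_j^{1/\lambda})$ and $\beta=Ch$. By that lemma and the $L^1$-contraction,
\[
\|v_j(T)-v_{j+1}(T)\|_1\le Ch\big(s_j^{1-1/\lambda}+1\big).
\]
Since $\lambda<1$, the sum over $j<N$ is at most $Ch\tau^{1-1/\lambda}+Ch\log(T/\tau)$. We add \eqref{ends}, and use \eqref{tau} and $h\log(1/\tau)\le Ch^{1/(2-\lambda)}$.
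\end{proof}

\section{Optimality of the rate and the role of convexity}
Let $\cE_T(h)=\sup_{0\le t\le T}\|u(t)-\tilde u(t)\|_1$. The results of this section hold for either of the two methods and for every $T>0$.

\begin{theorem}\label{th:sharp}
Let $F$ be $C^2$ near $(0,0)$ with $\nabla F(0,0)\neq0$, and fix $\nu<1/\Lambda$. For every positive function $\epsilon(h)$ which tends to zero with $h$, there is $u_0\in L^1\cap BV$, with arbitrarily small supremum norm, such that
\[
\limsup_{h\to0}\frac{\cE_T(h)}{\epsilon(h)\,h^{1/(2-\lambda)}}=\infty.
\]
\end{theorem}

This covers the fractional transport equation with the upwind flux and the fractional Burgers' equation with a Lax-Friedrichs flux. In these cases the order $h^{1/(2-\lambda)}$ in Theorem \ref{th:main} cannot be improved at all.

\begin{proof}
Write $F(a,b)=\alpha a-\beta b+O(a^2+b^2)$ with $\alpha,\beta\ge0$. The number $\varrho=\alpha+\beta-\nu(\alpha-\beta)^2$ is positive, since $0<\nu(\alpha+\beta)<1$. Put $\xi=h^{-1/(2-\lambda)}$, so that $h\xi\to0$ and $h\xi^2=\xi^\lambda$. For fixed $\sigma\in(0,1]$, consider first the datum
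\[
u_0(x)=\sigma\xi^{-1}\sin(\xi x)\mathbf 1_{[0,1]}(x).
\]
It satisfies $\|u_0\|_1+|u_0|_{BV}\le3\sigma$. The Fourier transforms of $u_0$ and $U^0$ at $\xi$ both have modulus $(\sigma/2+o(1))/\xi$. Since $\|u(t)\|_2^2$ and $\|U^n\|_2^2$ are at most $\|u_0\|_1\|u_0\|_\infty\le\xi^{-2}$, Duhamel's formula gives
\[
|\hat u(\xi,t_n)|=e^{-t_n\xi^\lambda}|\hat u_0(\xi)|+O(t_n/\xi),\qquad|\hat U^n(\xi)|=|\mu|^n|\hat U^0(\xi)|+O(t_n/\xi).
\]
Here $\mu$ is the amplification factor of the method with the linear flux $\alpha a-\beta b$.

For this flux, the symbol of $\cH_\nu$ is $1+O(h\xi)$, and its squared modulus is $1-\nu\varrho(h\xi)^2+O((h\xi)^4)$. By \eqref{gh}, the symbol of $-g_h$ is
\[
c_\lambda\int\frac{1-\mathcal I_h[\cos(\xi\,\cdot)](z)}{|z|^{1+\lambda}}\,dz=(1+o(1))\xi^\lambda,
\]
as one sees by scaling and dominated convergence. So $|\mu|=1-(1+\varrho/2+o(1))\dt\,\xi^\lambda$ for both methods. At a grid time with $t_n\xi^\lambda\to1$, we obtain
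\[
\|u(t_n)-U^n\|_1\ge\frac\sigma{2\xi}\big(e^{-1}-e^{-1-\varrho/2}+o(1)\big)\ge c\,\sigma h^{1/(2-\lambda)}
\]
for small $h$, with $c>0$ independent of $\sigma$.

Now take $\sigma_j=2^{-j}$, and take $h_j\to0$ so fast that this bound holds and $\epsilon(h_j)\le4^{-j}$. Let $u_0$ be the sum of the corresponding data, translated to points $y_j\in h_j\Z$. If the $y_j$ are far enough apart, Lemma \ref{lem:glue} gives $\cE_T(h_j)\ge c2^{-j-1}h_j^{1/(2-\lambda)}$ for large $j$.
\end{proof}

It is natural to ask whether Theorem \ref{th:main} holds for all fluxes. It does not.

\begin{theorem}\label{th:nonconvex}
Use the Lax-Friedrichs flux $F(a,b)=\frac12(f(a)+f(b))-(b-a)$ and $\dt=h^2$.
\begin{itemize}
\item[\emph{a)}] There are $f\in C_c^\infty(\R)$ with $|f'|\le2$ and $u_0\in L^1\cap BV$ such that $\cE_T(h)$ is not $O(h^{1/(2-\lambda)})$.
\item[\emph{b)}] There are a Lipschitz flux $f$ with $|f'|\le2$, a datum $u_0\in L^1\cap BV$, and an exponent $\beta'<1/(2-\lambda)$ such that $\cE_T(h)$ is not $O(h^{\beta'})$.
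\end{itemize}
\end{theorem}

In the examples, the source $g[u]$ drives the solution through a rapidly oscillating flux. The solution is steepened again and again, almost to the point of breaking, and this amplifies the numerical viscosity. The building block is the next proposition, which is proved in Appendix \ref{app:example}.

\begin{proposition}\label{prop:example}
There are $\beta<1/(2-\lambda)$ and, for all small $\eps>0$, a flux $f_\eps\in C_c^\infty((\frac12,1))$, a datum $u_\eps\in C_c^\infty(\R)$, and a time $t_\eps$ with the following properties. We have $|f_\eps'|\le2$ and $|u_\eps|\le2$, the $u_\eps$ are bounded in $L^1\cap BV$, and $t_\eps\to0$. If $h\le\eps$, $\dt\le\eps^2$, and
\[
F(a,b)=\tfrac12(f_\eps(a)+f_\eps(b))-\tfrac\eps h(b-a),
\]
then the $L^1$ error is at least $\eps^\beta$ at some grid time $t\le t_\eps$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:nonconvex}]
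For $R\in(0,1]$ and $j\ge1$, put
\[
f^j(u)=4^{-j}R^{1-\lambda}f_\eps(4^ju),\qquad u_0^j(x)=4^{-j}u_\eps(x/R),\qquad h_j=R^{2-\lambda}\eps.
\]
The change of variables $(x,t,u)\to(x/R,t/R^\lambda,4^ju)$ turns the method of the theorem on the mesh $h_j$ into the method of the proposition. The new mesh size is $R^{1-\lambda}\eps$ and the new time step is $R^{4-3\lambda}\eps^2$. So the error for $(f^j,u_0^j)$ on the mesh $h_j$ reaches
\[
e_j=4^{-j}R\,\eps^\beta=4^{-j}\eps^{\beta-1/(2-\lambda)}h_j^{1/(2-\lambda)}
\]
by the time $t_\eps$. We choose $\eps=\eps_j\to0$ and $R=R_j$ inductively. Let $\delta_j$ be the number which Lemma \ref{lem:glue} provides for the $j$th problem. We require that $\|f^j\|_\infty\le2^{-j}\min_{i<j}\delta_i$.

For a), first choose $\eps_j$ so that $e_j\ge j\,h_j^{1/(2-\lambda)}$. Then choose $R_j$ so small that the requirement holds and $\|f^j\|_{C^j}\le2^{-j}$. For b), fix $\beta'\in(\beta,1/(2-\lambda))$ and $R_j=1$. Then choose $\eps_j$ so small that $e_j\ge j\,h_j^{\beta'}$ and the requirement holds. This is possible because $\|f_\eps\|_\infty\to0$ by \eqref{feps}.

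Let $f=\sum_jf^j$ and $u_0=\sum_ju_0^j(\cdot-y_j)$, with $y_j\in h_j\Z$ far enough apart. The $f^j$ have disjoint supports, so $|f'|\le2$. On the range of $u_0^j$ the fluxes $f^i$ with $i<j$ vanish, so $|f-f^j|\le\delta_j$ there. By Lemma \ref{lem:glue}, $\cE_T(h_j)\ge e_j/2$ for large $j$.
\end{proof}

\begin{remark}
By Theorems \ref{th:half} and \ref{th:nonconvex}, the best rate valid for all Lipschitz fluxes lies in $[\frac12,\frac1{2-\lambda})$. We have not determined it, and we have not treated convex fluxes whose second derivative vanishes at some points. The lower bounds are attained at times which tend to zero with $h$. They concern the norm of $L^\infty(0,T;L^1)$, and they do not exclude a smaller error at one fixed time.
\end{remark}

\appendix

\section{Technical lemmas}
The \emph{residual} of a bounded grid function $W^n_i$ is the left-hand side of \eqref{HJ} with $W$ in place of $V$.

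\begin{lemma}\label{lem:comp}
\emph{i)} If the residual of $W$ is at least $-r$, then $V^n-W^n\le\sup(V^0-W^0)+rt_n$. If it is at most $r$, then $W^n-V^n\le\sup(W^0-V^0)+rt_n$.

\emph{ii)} Let $W$ be smooth on $\R\times[0,T]$, and bounded together with its derivatives. If $W(\cdot,0)=\partial^{-1}u_0$ and $|W_t+f(W_x)-g[W]|\le r$, then $\|\partial^{-1}u(t)-W(t)\|_\infty\le rt$.
\end{lemma}

\begin{proof}
Under the CFL conditions, the map $V^n\mapsto V^{n+1}$ defined by \eqref{HJ} is monotone and commutes with the addition of constants, cf.~\eqref{convex}. This gives i). For ii), apply i) to the grid values of $W$, let $h\to0$, and use Theorem \ref{th:half}.
\end{proof}

\begin{lemma}\label{lem:glue}
Fix a mesh, a grid time $t\le1$, and numbers $M,F_1,F_2$. Assume that the $L^1$ error at time $t$ equals $e>0$ for the fluxes $f^*,F^*$ and a datum $u_0^*$ with values in an interval $J^*$. Then there is $\delta>0$ such that this error is at least $e/2$ for all $f,F,u_0$ with the following properties:
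\begin{itemize}
\item $F$ has Lipschitz constants $F_1,F_2$, and $|F-F^*|\le\delta$ on $J^*\times J^*$;
\item $\|u_0\|_1\le M$, and $u_0(\cdot+y)=u_0^*$ on $[-1/\delta,1/\delta]$ for some grid point $y$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $y=0$ and $\delta\le1$. The initial primitives are bounded and differ by a constant $c_0$ on $[-1/\delta,1/\delta]$. Let $\varphi\ge0$ be smooth, equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside $[-1,1]$. Let $V^*$ be the discrete primitive for the starred problem. For $C$ large, the functions $V^*+c_0\pm C\varphi(\delta x)$ enclose $V$ initially. Their residuals for the flux $F$ are $O(\delta^\lambda)$, uniformly in the mesh. By Lemma \ref{lem:comp}, $|V-V^*-c_0|\le C\delta^\lambda$ at the grid points with $|x|\le1/(2\delta)$. Letting the mesh size tend to zero, we get the same bound for the exact primitives. The $L^1$ error is the total variation of $\partial^{-1}(\tilde u-u)$, and the total variation is lower semicontinuous under locally uniform convergence.
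\end{proof}

\section{Proof of Lemma \ref{lem:oleinik}}\label{app:oleinik}
We propagate a three-point inequality for the primitive, in the spirit of Korevaar's concavity maximum principle \cite{Korevaar}. Let $\ell>0$ be the length of $J$.

\emph{Step 1: Preparations.} We have $-F_2\le f'\le F_1$ a.e., and $f'$ is strictly increasing near $J$. So $-F_2<f'<F_1$ on $J$. We can therefore change $f$ outside $J$ to a $C^{1,1}$ function with $-F_2\le f'\le F_1$ and
\[
f''\ge a>0\qquad\text{on }[-9\ell-1,9\ell+1].
\]
If $\bar u,\bar v$ are the points of $J$ nearest to $u,v$, we replace $F(u,v)$ by
\[
F(\bar u,\bar v)+\int_{\bar u}^u(f')^+-\int_{\bar v}^v(f')^-.
\]
This flux is consistent and monotone, with the same constants $F_1,F_2$. Solutions with values in $J$ are not affected.

We work with $P_i=V_i/h$, so that $P_{i+1}-P_i=U_i$. On such sequences, $\cH_\nu$ acts as the monotone map
\[
(\cH P)_i=P_i-\nu F(P_i-P_{i-1},P_{i+1}-P_i).
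\]
Put $\Gamma=\max\{4,\ell,(48\Lambda/a)^{1/2}\}$ and $c=\min\{a/4,\Lambda/2\}$. For $\kappa\in(0,1]$, let
\[
\Psi_\kappa(z)=\int_0^{|z|}\max\{\Gamma\sqrt\kappa,\kappa\sigma\}\,d\sigma.
\]
For $z>0$ and $0<\sigma\le1$ we have
\begin{equation}\label{Psi}
\tfrac12z\Psi_\kappa'(z)\le\Psi_\kappa(z)\le z\Psi'_\kappa(z),\qquad0\le\Psi_\kappa(z)-\tfrac12\kappa z^2\le\tfrac12\Gamma^2,\qquad\sigma\Psi_\kappa\le\Psi_{\sigma\kappa}.
\end{equation}
Let $\cC(\Psi)$ be the set of bounded sequences $P$, with increments in $J$, such that
\begin{equation}\label{three}
\theta P_{j-m}+(1-\theta)P_{j+n}-P_j\le\theta\Psi(m)+(1-\theta)\Psi(n)+2\ell,\qquad\theta=\frac n{m+n},
\end{equation}
for all $j\in\Z$ and all integers $m,n\ge1$. With $\mu=\theta m=(1-\theta)n$, the left-hand side is at most $\mu\ell$ whenever the increments lie in $J$.

\emph{Step 2: One convective step.} We claim that, if $\Lambda\nu\le1$, then
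\begin{equation}\label{claim}
P\in\cC(\Psi_\kappa)\quad\Longrightarrow\quad\cH P\in\cC\big((1-c\nu\kappa)\Psi_\kappa\big).
\end{equation}
The increments of $\cH P$ lie in $J$, and it suffices to check \eqref{three} for $j=0$. Write
\[
\Psi=\Psi_\kappa,\qquad a_1=\Psi'(m),\qquad a_2=\Psi'(n),\qquad\bar\Psi=\theta\Psi(m)+(1-\theta)\Psi(n).
\]
By \eqref{Psi}, $\frac12\mu(a_1+a_2)\le\bar\Psi\le\mu(a_1+a_2)$. Since $c\nu\kappa\le\frac12$, the bound $\mu\ell$ settles the cases $\min\{m,n\}\le2$ and $a_1+a_2\ge4\ell$. So we assume that $m,n\ge3$ and $a_1+a_2\le4\ell$.

Put $r(z)=\kappa$ if $z+2>\Gamma/\sqrt\kappa$, and $r(z)=0$ otherwise. For $z\ge3$, the function $\Psi'$ has Lipschitz constant $r(z)$ on $[z-2,z+2]$. If $r(z)\ne0$, then $z\ge\Gamma/(2\sqrt\kappa)$ and $\Psi(z)\ge\Gamma^2/2$. Hence
\begin{equation}\label{rbar}
\bar r:=\theta r(m)+(1-\theta)r(n)\le2\kappa\bar\Psi/\Gamma^2.
\end{equation}

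By the intermediate value theorem, there are numbers $p$ and $c_0$ with
\[
\max_{|k+m|\le1}\big(P_k-\Psi(k)-pk\big)=\max_{|k-n|\le1}\big(P_k-\Psi(k)-pk\big)=c_0.
\]
Let the maxima be attained at $-m'=-m+k_1$ and $n'=n+k_2$. Subtracting the two equalities shows that $|p|\le5\ell+1$. Near $-m$ and $n$ we compare $P$ with $c_0+pk+\Psi(k)$. The monotonicity of $\cH$ gives
\begin{equation}\label{outer}
\begin{split}
(\cH P)_{-m}&\le c_0-pm+\Psi(m)-\nu f(p-a_1)+\nu\Lambda r(m),\\
(\cH P)_{n}&\le c_0+pn+\Psi(n)-\nu f(p+a_2)+\nu\Lambda r(n).
\end{split}
\end{equation}

Next we bound $P$ from below near $0$. For $k\in\{-1,0,1\}$, apply \eqref{three} to the points $-m'<k<n'$, for which the weight is $\theta_k=(n'-k)/(m'+n')$. Since $m,n\ge3$, we have $\theta_k\le\frac52\theta$ and $1-\theta_k\le\frac52(1-\theta)$. We obtain
\begin{align*}
P_k&\ge c_0-2\ell+pk-\theta_k\big(\Psi(m'+k)-\Psi(m')\big)-(1-\theta_k)\big(\Psi(n'-k)-\Psi(n')\big)\\
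&\ge c_0-2\ell+k\big(p-\theta_ka_1+(1-\theta_k)a_2\big)-5|k|\bar r.
\end{align*}
Moreover,
\[
\theta_k-\theta=\frac{\theta k_1+(1-\theta)k_2-k}{m'+n'},\qquad\text{and so}\qquad k(\theta_k-\theta)\le0.
\]
With $\bar p=\theta(p-a_1)+(1-\theta)(p+a_2)$, it follows that $P_k\ge c_0-2\ell+k\bar p-5|k|\bar r$. By monotonicity,
\begin{equation}\label{inner}
(\cH P)_0\ge c_0-2\ell-\nu f(\bar p)-5\nu\Lambda\bar r.
\end{equation}

The points $p-a_1$ and $p+a_2$ lie in the interval where $f''\ge a$, and $a_1+a_2\ge\kappa(m+n)$. Therefore
\begin{align*}
\theta f(p-a_1)+(1-\theta)f(p+a_2)-f(\bar p)&\ge\tfrac a2\theta(1-\theta)(a_1+a_2)^2\\
&\ge\tfrac a2\kappa\mu(a_1+a_2)\ge\tfrac a2\kappa\bar\Psi.
\end{align*}
Together with \eqref{rbar}, \eqref{outer}, and \eqref{inner}, this gives
\begin{align*}
\theta(\cH P)_{-m}+(1-\theta)(\cH P)_n-(\cH P)_0&\le\bar\Psi+2\ell-\tfrac a2\nu\kappa\bar\Psi+6\nu\Lambda\bar r\\
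&\le\big(1-\tfrac a4\nu\kappa\big)\bar\Psi+2\ell,
\end{align*}
and \eqref{claim} is proved.

\emph{Step 3: Iteration.} Inequality \eqref{three} is translation invariant and affine in the pair $(P,\Psi)$. By \eqref{convex}, the implication \eqref{claim} therefore holds for a full step of either method. By \eqref{Psi}, such a step maps $\cC(\Psi_\kappa)$ into $\cC(\Psi_{\kappa'})$, where $1/\kappa'=1/\kappa+c\nu$. Since $\Gamma\ge\ell$, every datum belongs to $\cC(\Psi_1)$. Hence
\begin{equation}\label{iter}
P^n\in\cC(\Psi_{\kappa_n}),\qquad\kappa_n=\frac h{h+ct_n}.
\end{equation}

To prove ii), run a method from $\Pi w$ on a mesh with $\kappa h\le1$. The sequence $P^0_j-\kappa hj^2/2$ is concave, so $P^n\in\cC(\Psi_{\kappa h})$ for $n=0$, and then for all $n$. By \eqref{Psi}, $V^n_j-\kappa x_j^2/2$ satisfies every three-point concavity inequality up to an error $(2\ell+\Gamma^2/2)h$. Letting $h\to0$ and using Theorem \ref{th:half}, we find that $\partial^{-1}S_tw-\kappa x^2/2$ is concave.

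\emph{Step 4: Proof of} i). Let $\kappa=1/(cs)$, $V=\partial^{-1}U^n$, and $G=V-\kappa x^2/2$. By \eqref{iter} and \eqref{Psi}, the grid values of $G$ satisfy every three-point concavity inequality up to an error $Ch$. Between grid points, $0\le G-\mathcal I_hG\le\kappa h^2/8\le Ch$. Hence the least concave majorant $\hat G$ of $G$ satisfies $0\le\hat G-G\le Ch$. Put $W=\hat G+\kappa x^2/2$ and $w=W_x$. Then $w_x\le\kappa$ and $0\le W-V\le Ch$.

Outside the open set $O=\{W>V\}$ we have $w=U^n$ a.e. On a component $(y_1,y_2)$ of $O$ we have $w_x=\kappa$, so the component is bounded. As $W-V$ vanishes at its endpoints,
\[
U^n(y_1+)\le w(y_1+)\le w(y_2-)\le U^n(y_2-).
\]
It follows that $w$ has values in $J$, that $|w|_{BV}\le M$, and that $\kappa|O|\le M$. Consequently,
\[
\|W-V\|_1\le Ch|O|\le Chs,\qquad\|w-U^n\|_2^2=-\int(W-V)\,d(w-U^n)\le Ch,
\]
and $\|w-U^n\|_1\le|O|^{1/2}\|w-U^n\|_2\le C\sqrt{hs}$. \qed

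\section{Proof of Proposition \ref{prop:example}}\label{app:example}
We build approximate primitives for the equation and for the method, and then apply Lemma \ref{lem:comp}. The construction uses periodic correctors, as in Evans' perturbed test function method \cite{Evans}. The notation is local to this appendix.

\emph{Step 1: Parameters.} Fix $\gamma_0\in(\frac{3-\lambda}{4-2\lambda},1)$. For a small $\gamma>0$, to be chosen depending only on $\lambda$ and $\gamma_0$, put
\[
a=\eps^{\gamma_0},\quad K=\eps^{-\gamma},\quad\eta=\frac1{|\log\eps|},\quad\delta=(\eta\eps K^2)^{\frac1{2-\lambda}},\quad t_\eps=\eta^2\delta^\lambda=\frac{\eta\delta^2}{\eps K^2}.
\]
For $\gamma\le1/6$ and small $\eps$, we have $\eps^{1/(2-\lambda)}\le\delta\le\eps^{1/3}$. Hence there is $\gamma_1>0$, independent of $\gamma$, such that
\begin{equation}\label{small}
\delta^\lambda+\frac a\delta+\frac\eps a\le\eps^{\gamma_1},\qquad\frac{a^2}\delta+\frac{\eps^2}a+a^{2-\lambda}\le\eps^{1+\gamma_1}.
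\end{equation}
We write $O^*(r)$ for $O(K^Nr)$, where $N$ is an absolute constant. We take $\gamma$ so small that every term $O^*(\eps^{\gamma_1})$ below is $o(\eta/K)$.

\emph{Step 2: The correctors.} Let $G$ be smooth and $1$-periodic, with mean zero, $|G'|\le1$, and $G'=-1$ on some interval. For $|m|<1$, define $\vartheta(\theta,m)$ by $\vartheta+mG(\vartheta)=\theta$. Then $\vartheta_\theta=1/(1+mG'(\vartheta))\ge\frac12$. Put
\[
H(m)=\int_0^1\vartheta_\theta^2\,d\theta=\int_0^1\frac{d\vartheta}{1+mG'(\vartheta)},
\]
and
\[
\chi(\theta,m)=-\int_0^\theta G(\vartheta)\,d\theta',\qquad\psi(\theta,m)=\int_0^\theta(\vartheta_\theta-H(m))\,\vartheta_\theta\,d\theta'.
\]
Both $\chi$ and $\psi$ are $1$-periodic in $\theta$, and $\psi(\theta,0)=0$. For $|m|\le1-1/(2K)$, these functions and their derivatives up to order three are $O^*(1)$. We also have $|H^{(k)}(m)|\le C_k(1-|m|)^{-k-1}$ and, by dominated convergence,
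\begin{equation}\label{Hstar}
(1-m)H(m)\to H_*:=|\{G'=-1\}\cap[0,1]|>0\qquad\text{as }m\uparrow1.
\end{equation}

\emph{Step 3: The flux and the slow profile.} Let $\varphi\in C_c^\infty(\R)$ be even and nonnegative, with $\varphi(0)=1$, and with $\varphi'(x)<0$ whenever $x>0$ and $\varphi(x)>0$. Since $g[\varphi](0)<0$, there is a compact interval $X_0\subset(0,\infty)$ on which $\varphi>\frac12$ and $g[\varphi]<0$. Replacing $\varphi(x)$ by $\varphi(kx)$ with $k$ large, we may assume that $0<g[\varphi]/\varphi'\le1$ on $X_0$. Let $\zeta$ be smooth and supported in the interior of $X_0$, with $0\le\zeta\le1$ and $\zeta=1$ on an interval $X$. Define $A\in C_c^\infty((\frac12,1))$, vanishing outside $\varphi(X_0)$, and the flux $f=f_\eps$ by
\begin{equation}\label{feps}
A(\varphi(x))=\Big(1-\frac2K\Big)\zeta(x)\frac{g[\varphi](x)}{\varphi'(x)}\quad(x\in X_0),\qquad f(u)=aA(u)G(u/a).
\end{equation}
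Then $|f'|\le2$ and $|f''|\le C/a$. Let
\[
m_0(x)=\sgn(x)\zeta(|x|)\Big(1-\frac2K\Big)\Big(1-\frac{\cos(x/\delta)}K\Big),\qquad\Theta=\varphi'H(m_0).
\]
We have $1-|m_0|\ge1/K$, and $|\partial_x^km_0|\le C_k\delta^{-k}/K$ for $k\ge1$. Hence $|\partial_x^k\Theta|\le C_kK\delta^{-k}$ for $k\ge0$.

For $\sigma\in\{0,\eps\}$ and $0\le t\le t_\eps$, put
\[
S=e^{tg}\partial^{-1}\varphi+\frac{\delta^2}K\varphi'(x)\cos\frac x\delta+\sigma t\,\Theta,\qquad v=S_x,\quad\rho=v_x,\quad p=v_t.
\]
The first term of $S$ solves $S_t=g[S]$ and has bounded derivatives of all orders. The inequality $\|g[\phi]\|_\infty\le C\|\phi\|_\infty^{1-\lambda}\|\phi'\|_\infty^\lambda$ gives
\begin{equation}\label{slow}
S_t-g[S]=\sigma\Theta+O\big(\delta^{2-\lambda}/K+\eps t_\eps K\delta^{-\lambda}\big)=\sigma\Theta+O(\eta\eps K).
\end{equation}
By \eqref{small} and the identity $\eps t_\eps K/\delta^2=\eta/K$,
\[
|v-\varphi|+\Big|\rho-\varphi'\Big(1-\frac{\cos(x/\delta)}K\Big)\Big|+|p-g[\varphi]|\le\frac{C\eta}K.
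\]
In particular, $A(v)$ is supported in $\{|x|\in X_0\}$, where $p$ and $\rho$ are bounded away from zero. Define $m=A(v)\rho/p$ on this set and $m=0$ elsewhere. Then $m=m_0+O(\eta/K)$, so that
\begin{equation}\label{Hm}
1-|m|\ge\frac1{2K},\qquad\rho H(m)=\Theta+O(\eta K).
\end{equation}
The derivatives of order $k$ in $(x,t)$ of $A(v)$, $\rho$, $p$, and $m$ are $O(\delta^{-k})$.

\emph{Step 4: The approximate primitives.} With $\theta=v/a$, define
\[
W=W^\sigma=S+\frac{a^2A(v)}p\chi(\theta,m)+\frac{\sigma a\rho}p\psi(\theta,m).
\]
The last two terms are understood to vanish where $A(v)=0$. We use $\theta_x=\rho/a$, $\theta_t=p/a$, and $v+am\chi_\theta=a\vartheta$. Differentiation and Taylor's formula give
\begin{align*}
W_x&=a\vartheta+\sigma\rho^2p^{-1}\psi_\theta+O^*(a^2/\delta),\\
W_t&=S_t-aA(v)G(\vartheta)+\sigma\rho\psi_\theta+O^*(a^2/\delta),\\
f(W_x)&=aA(v)G(\vartheta)+\sigma\rho\,mG'(\vartheta)\psi_\theta+O^*(a^2/\delta+\eps^2/a),\\
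W_{xx}&=\rho\vartheta_\theta+O^*(a/\delta+\eps/a).
\end{align*}
Moreover, $W-S=O^*(a^2)$ and $(W-S)_x=O^*(a)$, so $g[W]=g[S]+O^*(a^{2-\lambda})$. Since $(1+mG'(\vartheta))\psi_\theta=\vartheta_\theta-H(m)$, we conclude from \eqref{small}, \eqref{slow}, and \eqref{Hm} that
\begin{equation}\label{res}
\begin{split}
W_t+f(W_x)-\sigma W_{xx}-g[W]&=S_t-g[S]-\sigma\rho H(m)+O^*(\eps^{1+\gamma_1})\\
&=O(\eta\eps K).
\end{split}
\end{equation}

We choose $u_\eps=W^0_x(\cdot,0)$. This function is smooth, is supported in the support of $\varphi$, and equals $\varphi+o(1)$. It is monotone on $X_0$ and on $-X_0$, by the formula for $W_{xx}$, and its derivative is bounded elsewhere. So the $u_\eps$ are bounded in $L^1\cap BV$.

\emph{Step 5: Comparison.} The second derivatives of $W^\eps$ are $O^*(1)$, and $W^\eps_{xxx}=O^*(1/a)$. We compare the residual of $W^\eps$ in \eqref{HJ} with the left-hand side of \eqref{res} for $\sigma=\eps$.
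\begin{itemize}
\item The numerical flux differs from $f(W_x)-\eps W_{xx}$ by $O^*((h^2+\eps h)/a)$.
\item By \eqref{gh}, $g_hW$ differs from $g[W]$ by $O(h^{2-\lambda}\|W_{xx}\|_\infty)$ at the grid points.
\item The time discretization contributes $O^*(\dt)$.
\end{itemize}
Since $h\le\eps$ and $\dt\le\eps^2$, the residual is $O(\eta\eps K)$. At $t=0$ we have $W^\eps-W^0=O^*(a^2)$, and this is $o(\eps Kt_\eps)$ because $\eps Kt_\eps=\eta\delta^2/K$. Now apply Lemma \ref{lem:comp}~i) to $W^\eps$ and Lemma \ref{lem:comp}~ii) to $W^0$. At a grid time $t\in[t_\eps/2,t_\eps]$, and uniformly in $i$, we obtain
\begin{equation}\label{signal}
\partial^{-1}(\tilde u-u)(x_i,t)=\eps t\,\Theta(x_i)+o(\eps Kt_\eps).
\end{equation}

On $X$ we have $1-m_0=(2+\cos(x/\delta))/K+O(K^{-2})$. By \eqref{Hstar},
\[
\Theta(x)=K\Big(\frac{H_*\varphi'(x)}{2+\cos(x/\delta)}+o(1)\Big)\qquad\text{for }x\in X.
\]
Since $h/\delta\to0$, the function in \eqref{signal} oscillates by at least $c\,\eps Kt_\eps$ on each of at least $c/\delta$ disjoint subintervals of $X$. Its total variation is the $L^1$ error, so
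\[
\|\tilde u(t)-u(t)\|_1\ge c\,\frac{\eps Kt_\eps}\delta=c\,\frac{\eta\delta}K=c\,\eta^{\frac{3-\lambda}{2-\lambda}}\,\eps^{\frac{1-\gamma\lambda}{2-\lambda}}.
\]
The proposition follows with any $\beta\in(\frac{1-\gamma\lambda}{2-\lambda},\frac1{2-\lambda})$. \qed

\end{document}
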